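\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hr}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The spinning modular bootstrap for free bosons]
{The Spinning Modular Bootstrap for Free Bosons:\\
Rigidity, Chiral Sectors,\\
and the Gap at Large Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

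\begin{abstract}
For theories with $U(1)^c\times U(1)^c$ symmetry, the optimal spinless modular
bootstrap bound on the spectral gap is $(1/\pi^2+o(1))c$. We prove that
integrality of spin lowers the leading constant. There is an absolute
$\delta>0$ such that, for all large $c$, a finite-order bootstrap functional
excludes the gap $(1/\pi^2-\delta)c$. The gap bound holds for all positive
spectral measures, and uniformly for unequal left and right central charges.

The proof rests on a rigidity theorem: a nearly extremal positive measure has
no exponential cancellation in its Laplace transform along an explicit curve.
This curve ends at a cusp of the modular group. Invariance at that cusp
produces a chiral sector which is again nearly extremal, and a second cusp
forces the forbidden cancellation in this sector.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic aim of the modular bootstrap is to find out how large a spectral gap is
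compatible with positivity and modular invariance. For free bosons, the
spinless version of this problem uses only the transformation
$\tau\mapsto-1/\tau$. It is the sign uncertainty problem associated with the
Cohn--Elkies bound for sphere packing \cite{CE,CG,HMR}. Its optimal bound
$\Delta^{\mathrm{LP}}(c)$ satisfies
\begin{equation}
 \Delta^{\mathrm{LP}}(c)=\Bigl(\frac1{\pi^2}+o(1)\Bigr)c ,
 \label{eq:spinless}
\end{equation}
as conjectured in \cite{ACHLT} and proved in \cite{OpenAI}.

Much less is known about the spinning problem, which uses the full modular
group. Afkhami-Jeddi, Cohn, Hartman, and Tajdini \cite{ACHT} computed the
spinning bound numerically for $c\le15$ and found it stronger than the spinless
bound except at $c=4$. Much larger $c$ was out of computational reach. This
leaves open whether spin changes the leading constant in \eqref{eq:spinless} or
only lower-order terms. For the Virasoro algebra, computations indicate that
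the effect of spin fades as $c$ grows \cite{Geometry}.

We prove that for free bosons spin changes the leading constant. We do not
compute the size of the improvement, and the exact constant remains open.

To formulate the results, let $c,\bar c\ge0$ be real and put
\[
 k_1=\frac c2,\qquad k_2=\frac{\bar c}2,\qquad K=k_1+k_2,\qquad
 \Hr=\{w\in\C:\Re w>0\}.
\]
For $\Delta>0$ let
\[
 \Sigma_\Delta:=\{(h,\bar h)\in[0,\infty)^2:\ h-\bar h\in\Z,\ h+\bar h\ge\Delta\}.
\]
A \emph{spectrum with gap $\Delta$} is the sum $\mu$ of a unit mass at $(0,0)$
and a positive Borel measure on $\Sigma_\Delta$, such that
\[
 \Theta(u,v):=\int\e^{-2\pi(uh+v\bar h)}\,d\mu(h,\bar h)
\]
converges on $\Hr^2$ and satisfies
\begin{equation}
 \Theta(1/u,1/v)=u^{k_1}v^{k_2}\,\Theta(u,v).
 \label{eq:S}
\end{equation}
Integrality of the spin $h-\bar h$ gives the second relation
\begin{equation}
 \Theta(u+\ii,v-\ii)=\Theta(u,v).
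 \label{eq:T}
\end{equation}
The primaries of a Narain theory form a spectrum, with $u=-\ii\tau$ and
$v=\ii\bar\tau$. A general spectrum need not be discrete, and it need not come
from any configuration of points.

\subsection{The gap at large central charge}

\begin{theorem}[Strict improvement from integer spin]
\label{thm:main}
There are absolute constants $\delta\in(0,1/\pi^2)$ and $K_0>0$ with the
following property. If $K=(c+\bar c)/2\ge K_0$, then there is no spectrum with
gap $(1/\pi^2-\delta)K$.
\end{theorem}

The bootstrap bound itself is defined by linear functionals. Let $c=\bar c$,
so that $K=c$, and put
\[
 \mathcal L_{m,n}(h,\bar h):=L_m^{(c/2-1)}(4\pi h)\,L_n^{(c/2-1)}(4\pi\bar h),
\]
where $L_m^{(\alpha)}$ is the Laguerre polynomial. Following
\cite[Section~2.2]{ACHT}, a \emph{functional excluding $\Delta$} is a finite real
combination $P$ of the $\mathcal L_{m,n}+\mathcal L_{n,m}$ with $m+n$ odd, such
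that $P(0,0)>0$ and $P\ge0$ on $\Sigma_\Delta$. Let
$\Delta^{\mathrm{spin}}(c)$ be the infimum of the excluded values of $\Delta$.

\begin{theorem}[Separation of the spinning and spinless bounds]
\label{thm:functional}
For every $c\ge K_0$ there is a functional excluding $(1/\pi^2-\delta)c$. Hence
\[
 \limsup_{c\to\infty}\frac{\Delta^{\mathrm{spin}}(c)}c
 <\frac1{\pi^2}=\lim_{c\to\infty}\frac{\Delta^{\mathrm{LP}}(c)}c .
\]
\end{theorem}

The final equality is \eqref{eq:spinless}; it is quoted for comparison and is
not used in any proof.

\subsection{Rigidity of nearly extremal measures}

Both theorems come from a statement in one variable. A \emph{pair of weight
$k$} consists of positive Borel measures $\nu,\nu^*$ on $[0,\infty)$ whose
Laplace transforms $g(w)=\int\e^{-xw}d\nu(x)$ and
$g^*(w)=\int\e^{-xw}d\nu^*(x)$ converge on $\Hr$ and satisfy
\[
 g^*(w)=w^{-k}g(1/w).
\]
A \emph{pair with gap $X>0$} is a pair together with a decomposition
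$\nu=\nu_0+\nu_1$ into positive measures, where $\nu_0$ has total mass at most
$2$ and $\nu_1\ne0$ is supported in $[X,\infty)$. No gap is required of
$\nu^*$. Put
\[
 F(w):=\int\e^{-xw}\,d\nu_1(x),\qquad A:=\sup_{y>0}\,yF(y)^{1/k}.
\]
The number $A$ is finite, because $y^kg(y)=g^*(1/y)$ is nondecreasing and $F$
decays exponentially. Positivity gives the trivial estimate
$|F(Aw)|\le(\Re w)^{-k}$. The relevant curve in $\Hr$ is
\begin{equation}
 w_t:=\Bigl(\frac1t+\ii\Bigr)\tanh\frac{\pi t}2\qquad(t>0).
 \label{eq:curve}
\end{equation}
It runs from $\pi/2$ to the boundary point $\ii$.

\begin{theorem}[Gap bound and rigidity]
\label{thm:rigidity}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Let $\gamma>0$. For all large $k$, every pair of weight $k$ with gap $X$
satisfies $AX<(2/\pi+\gamma)k$.
\item Let $t_0,\eta>0$, and let $G\subset\Hr$ be a neighborhood of $w_{t_0}$.
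There is $\gamma>0$ such that, for all large $k$, every pair of weight $k$ with
gap $X$ for which
\begin{equation}
 |F(Aw)|\le\e^{-\eta k}(\Re w)^{-k}\qquad(w\in G)
 \label{eq:cancellation}
\end{equation}
satisfies $AX<(2/\pi-\gamma)k$.
\end{enumerate}
\end{theorem}

We apply this theorem twice. If the gap of a spectrum is close to $K/\pi^2$,
then $\Theta(w,w)$ is large near $w=\ii$. By \eqref{eq:S} and \eqref{eq:T},
this requires many states with $h=o(K)$. These states define a second pair, to
which part (i) applies; it shows that $c\sim\bar c$ and that the second pair is
also nearly extremal. The transformation law at the cusp $v=\ii/2$ then yields
\eqref{eq:cancellation} for the second pair, contrary to part (ii).

\subsubsection*{Relation to previous work.}
The closest earlier result on the bootstrap bound is \eqref{eq:spinless}. From
its proof in \cite{OpenAI} we take the idea of defining test functions as
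Mellin integrals of a gamma factor times a symmetric exponential multiplier,
and of reading off their signs from a saddle point. Theorem~\ref{thm:rigidity}(i)
is a version of the upper bound proved there, with $A$ in place of the density.
Our chiral pairs have very small density but $A$ close to $1/2$, so we need this
version, and we prove it in full.

The closest result in method is \cite{Beyond}, which improves the Cohn--Elkies
bound exponentially for sphere packings by trading a sign condition for phase
cancellation in a theta-type sum. Theorem~\ref{thm:rigidity}(ii) follows the same
principle. Since a Narain lattice is a packing, \cite{Beyond} already gives a
strict improvement for actual Narain lattices. Its cancellation is obtained by
comparing individual centers of the packing, however, so it does not apply to
general spectra or bound $\Delta^{\mathrm{spin}}(c)$. Here the cancellation is
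derived from the linear conditions \eqref{eq:S} and \eqref{eq:T} alone.

The use of cusps other than $0$ to constrain states of small twist is familiar
from the lightcone modular bootstrap \cite{BOSW}. For the Narain gap at fixed
central charge, see \cite{ACHT,ChuJung,Mehra}; dual measures for the spinning
problem are also treated in \cite[Theorem~9.2]{Mehra}.

\subsection{Organization}

Section~\ref{sec:conventions} fixes notation and reduces to finite measures.
Sections~\ref{sec:multiplier}--\ref{sec:rigidity} construct the test functions
and prove Theorem~\ref{thm:rigidity}. Section~\ref{sec:spin} proves
Theorem~\ref{thm:main}, and Appendix~\ref{app:duality} deduces
Theorem~\ref{thm:functional}.

\section{Conventions and normalizations}
\label{sec:conventions}

\subsubsection*{Global notation.}
Powers and logarithms on $\Hr$ are principal. The scaled Mellin variable is
$z=s/k=a+\ii t$. In Sections~\ref{sec:conventions}--\ref{sec:rigidity}, all
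auxiliary parameters are fixed before $k\to\infty$. We write $P\lesssim Q$ if
$P\le k^CQ$ for all large $k$. Here $C$, the threshold for $k$, and the
constants implied by $\ll$ may depend on the auxiliary parameters, but not on
the pair.

\subsubsection*{The gamma factor.}
Put
\[
 \Lambda(z):=z\log z-z,\qquad
 q(t):=\int_0^t\arctan\sigma\,d\sigma=t\arctan t-\tfrac12\log(1+t^2).
\]
Then $0\le q(t)\le\pi|t|/2$ and $\Re\Lambda(1+\ii t)=-1-q(t)$. By Stirling's
formula, uniformly for $\xi>0$ and $\Re z\ge a_0>0$,
\begin{equation}
 \Gamma(kz)(k\xi)^{-kz}
 =\sqrt{\frac{2\pi}{kz}}\;\e^{k(\Lambda(z)-z\log\xi)}\bigl(1+O(1/k)\bigr).
 \label{eq:Stirling}
\end{equation}

\subsubsection*{Reduced pairs.}
Replacing $g(w)$ by $g(Aw)$ and $g^*(w)$ by $A^{-k}g^*(w/A)$ changes $(A,X)$
into $(1,AX)$. It therefore suffices to prove Theorem~\ref{thm:rigidity} when
$A=1$. We also make $\nu$ finite.

\begin{lemma}[Reduction to a finite measure]
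\label{lem:reduction}
Let $k\ge3$ and $0<r<1/4$, and take a pair with gap $X$ and $A=1$. Multiplying
$\nu,\nu_0,\nu_1$ by $\e^{-rx}$ gives a pair with gap $X$, called the
\emph{$r$-reduced pair}. For the reduced pair, $\nu$ is finite,
\begin{equation}
 \nu^*([0,k\xi])\le(2\e\xi/r)^k\quad(\xi>0),\qquad
 \nu^*([0,k\xi])\le3(\e\xi)^k\quad(\xi\ge1),
 \label{eq:dual-mass}
\end{equation}
and the function
\[
 \Phi(s):=\Gamma(s)\int x^{-s}\,d\nu_1(x)=\int_0^\infty F(y)y^{s-1}\,dy
 \qquad(\Re s>0)
\]
satisfies
\begin{equation}
 \Phi(k)\ge\frac{(1-2r)^k}{2k}.
 \label{eq:Phi-lower}
\end{equation}
\end{lemma}

\begin{proof}
In this proof $g,g^*,F$ refer to the original pair. The new Laplace transform
is $g(w+r)$, and
\[
 w^{-k}g(1/w+r)=(1+rw)^{-k}g^*\Bigl(\frac w{1+rw}\Bigr)
 =\sum_{n\ge0}\frac{(1+rw)^{-k-n}}{n!}\int\e^{-x/r}(x/r)^n\,d\nu^*(x).
\]
This is the Laplace transform of a positive combination of gamma densities,
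which is the new dual measure. Its mass on $[0,k\xi]$ is at most $\e^k$ times
its Laplace transform at $1/\xi$, that is, at most $(\e\xi)^kg(\xi+r)$. Since
$g(y)\le2+y^{-k}$, we obtain \eqref{eq:dual-mass}.

Choose $y_0$ with $y_0^kF(y_0)\ge3/4$, and put $y_1=\max(y_0,1/2)$. If
$y_0<1/2$, the monotonicity of $y^kg(y)$ gives
$y_1^kF(y_1)\ge3/4-2^{1-k}$. In either case $y_1^kF(y_1)\ge1/2$. Hence
\[
 \int_0^\infty F(y+r)y^{k-1}\,dy\ge F(y_1)\frac{(y_1-r)^k}k\ge\frac{(1-2r)^k}{2k}.
 \qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Guide to the parameters.}
They are chosen in the order listed.
\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\hline
Parameter & Role\\
\hline
$N$ & perturbation which moves the threshold below $2/\pi$\\
$\beta$ & dilation which makes $\nu_0$ negligible\\
$\varepsilon$ & damping on vertical lines\\
$r_0$ & radius of the indentation at $z=1$\\
$r$ & reduction to a finite measure\\
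$\xi_0,\ C_0$ & range and sign of the dual test function\\
\hline
\end{tabular}
\end{center}

\section{The extremal multiplier and its perturbations}
\label{sec:multiplier}

The curve \eqref{eq:curve} is the image of a vertical line under an elementary
function. Its logarithm is the derivative, up to sign, of a symmetric
multiplier which cancels the decay of the gamma factor on $\Re z=1$. We record
this multiplier and the perturbations of it that we need.

\subsection{The symmetric multiplier}

Define
\[
 W(z):=\frac{z}{1-z}\cot\frac{\pi z}2 .
\]
It is holomorphic and zero-free on $-1<\Re z<2$, and
\[
 W(z)W(1-z)=1,\qquad W(1/2)=1,\qquad W(1)=\pi/2,\qquad W(1+\ii t)=w_t\quad(t>0).
\]
Let $\log W$ be the branch which is real on $(-1,2)$. Then
$\log W(1-z)=-\log W(z)$, and hence
\begin{equation}
 \Im\log W(1+\ii t)=\Im\log W(\ii t)=\arctan t\qquad(t\in\R).
 \label{eq:argW}
\end{equation}
On the strip $\mathcal S:=\{-1/2\le\Re z\le3/2\}$ one has $W(z)\to\pm\ii$
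uniformly as $t\to\pm\infty$, so $\log W$ is bounded there. Put
\[
 M(z):=-\int_0^z\log W(\zeta)\,d\zeta .
\]
The preceding identities give
\begin{equation}
 M(1-z)=M(z),\qquad M(0)=M(1)=0,\qquad \Re M(\ii t)=\Re M(1+\ii t)=q(t).
 \label{eq:M}
\end{equation}

\subsection{Localized perturbations}

\begin{definition}[Admissible perturbation]
An entire function $N$, real on $\R$, is \emph{admissible} if $N'$ is bounded
on $\mathcal S$, $N(1)=0$, $\Re N(\ii t)=0$ for all real $t$, and the even
function $b(t):=\Re N(1+\ii t)$ satisfies
\begin{equation}
 b'(t)\le\frac\pi2-\arctan t\qquad(t\ge0).
 \label{eq:admissible}
\end{equation}
\end{definition}

The zero function is admissible.

\begin{lemma}[A perturbation with negative derivative]
\label{lem:perturbation}
Let $I=[t_-,t_+]$ with $0<t_-<t_+$. There is an admissible $N$ such that
$N'(1)<0$ and $b(t)\le0$ for $|t|\notin(t_-,t_+)$. The same holds for
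$\theta N$ whenever $0<\theta\le1$.
\end{lemma}

\begin{proof}
Let $t_1$ be the midpoint of $I$. For large $L$ put
\[
 p_0(t)=\e^{-L(t-t_1)^2}+\e^{-L(t+t_1)^2},\qquad p(t)=p_0(t)+L^{-1}\e^{-t^2}.
\]
Write $p(t)=\int_0^\infty\widehat p(\omega)\cos\omega t\,d\omega$, where
$\widehat p$ is real and has Gaussian decay, and set
\[
 N_1(z):=\int_0^\infty
 \Bigl(\frac{\sinh\omega z}{\sinh\omega}-z\Bigr)\widehat p(\omega)\,d\omega .
\]
This function is entire and real on $\R$, and $N_1'$ is bounded on $\mathcal S$.
Moreover,
\[
 N_1(1)=0,\qquad\Re N_1(\ii t)=0,\qquad\Re N_1(1+\ii t)=p(t)-p(0).
\]
For $|t|\notin(t_-,t_+)$, both $p_0$ and $p_0''$ are exponentially small in $L$.
As $p_0$ is even, $p_0(t)-p_0(0)\le\e^{-c_1L}\min(t^2,1)$ there, for some
$c_1>0$ and all large $L$. This is at most $L^{-1}(1-\e^{-t^2})$, so
$p(t)\le p(0)$ in this range.

The classical integral
$\int_0^\infty(1-\cos\omega t)\sinh^{-2}(\pi t/2)\,dt
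=\frac2\pi(\omega\coth\omega-1)$ gives
\[
 N_1'(1)=\int_0^\infty(\omega\coth\omega-1)\widehat p(\omega)\,d\omega
 =\frac\pi2\int_0^\infty\frac{p(0)-p(t)}{\sinh^2(\pi t/2)}\,dt .
\]
Since $p_0(t)\ge p_0(0)\e^{-Lt^2}$, one has $p(0)-p(t)\le2t^2/L$ for all $t$
when $L$ is large. On the other hand, $p(0)-p(t)\le-1/4$ for
$|t-t_1|\le L^{-1/2}$. Thus $N_1'(1)\le O(L^{-1})-c_2L^{-1/2}$ with $c_2>0$,
which is negative for large $L$. Fix such an $L$. Because $p'$ has Gaussian
decay, a small positive multiple $N$ of $N_1$ satisfies \eqref{eq:admissible}.
The last assertion is clear.
\end{proof}

\subsection{The damped multiplier}

Fix an admissible $N$ and $\beta>0$. For $0<\varepsilon<1/2$ put
\[
 H(z):=M(z)+N(z)+\beta z-\varepsilon\log(z+\varepsilon^2).
\]
Its derivative is bounded on $-\varepsilon^2/2\le\Re z\le3/2$. As
$\varepsilon\to0$, one has $H(0)\to0$, $H(1)\to\beta$, and $H'(0)\to-\infty$.
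We always take $\varepsilon$ so small that
\begin{equation}
 H(0)<H(1),\qquad H'(0)<0 .
 \label{eq:epsilon}
\end{equation}
Define
\[
 E(z):=\Lambda(z)+H(z),\qquad E^*(z):=\Lambda(z)+H(1-z).
\]
On $\Re z=1$ the real part of $\Lambda+M$ equals $-1$, and
$\Re(\Lambda+M)'=\log|z|+O(1)$. Also, $\Re N$ is bounded on $\mathcal S$.
Hence, for $0\le a\le1+\varepsilon^2/2$ and $|t|\ge1$,
\begin{equation}
 \Re E(a+\ii t),\ \Re E^*(a+\ii t)=-(1+\varepsilon-a)\log|t|+O(1).
 \label{eq:decay}
\end{equation}
For large $k$, this justifies the contour shifts in that strip made below.

\begin{lemma}[Real saddle points]
\label{lem:saddle}
For $0<a\le1$ one has $(E^*)''(a)>0$ and
\begin{equation}
 \Re E^*(a+\ii t)\le E^*(a)-\frac\varepsilon2\log\Bigl(1+\frac{t^2}4\Bigr).
 \label{eq:saddle}
\end{equation}
For $0<\xi\le1$ there is a unique $a(\xi)\in(0,1)$ with
$(E^*)'(a(\xi))=\log\xi$, and $a(\xi)$ increases with $\xi$.
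\end{lemma}

\begin{proof}
By the symmetry of $M$,
\[
 \Im(E^*)'(z)=\psi(z)+\frac{\varepsilon t}{|1+\varepsilon^2-z|^2},\qquad
 \psi(z):=\Im\bigl(\log z-\log W(z)-N'(1-z)\bigr).
\]
The function $\psi$ is bounded and harmonic on the half-strip $0<a<1$, $t>0$,
and continuous up to the boundary except at $0$. It vanishes on the real side.
It vanishes on $a=1$, by \eqref{eq:argW} and $\Re N(\ii t)=0$. On $a=0$ it
equals $\pi/2-\arctan t-b'(t)\ge0$. The Phragm\'en--Lindel\"of principle gives
$\psi\ge0$.

Since $\partial_t\Re E^*=-\Im(E^*)'$ and $0<1+\varepsilon^2-a\le2$, integration
in $t$ proves \eqref{eq:saddle}. Dividing by $t$ and letting $t\to0$ gives
$(E^*)''(a)>0$. Finally, $(E^*)'(a)\to-\infty$ as $a\to0$, while
$(E^*)'(1)=-H'(0)>0$.
\end{proof}

\section{Test functions and the basic inequality}
\label{sec:test}

We insert a simple pole at $z=1$ into the multiplier. Its residue isolates
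$\Phi(k)$. A sufficiently large constant term makes the dual test function
positive on the only range where \eqref{eq:dual-mass} is too weak.

For a constant $C_0>0$ put
\[
 R(z):=C_0+\frac1{z-1},\qquad m(s):=\e^{kH(s/k)}R(s/k).
\]
For $x>0$ define the real-valued functions
\[
 f(x):=\frac1{2\pi\ii}\int_{(\sigma)}\Gamma(s)m(s)x^{-s}\,ds,\qquad
 f^*(x):=\frac1{2\pi\ii}\int_{(\sigma)}\Gamma(s)m(k-s)x^{-s}\,ds .
\]
The integrals are over $\Re s=\sigma$ and do not depend on $\sigma\in(0,k)$.

\begin{lemma}[Size and sign]
\label{lem:size}
The function $f$ extends continuously to $0$, and
\begin{align}
 \sup_{x\ge0}|f(x)|&\lesssim\e^{kH(0)},\label{eq:f}\\
 |f^*(k\xi)|&\lesssim
 \min\bigl(\e^{kE^*(1/2)}\xi^{-k/2},\ \e^{kH(0)-k}\xi^{-k-1}\bigr)\qquad(\xi>0).
 \label{eq:fstar}
\end{align}
If $0<\xi_0<1$ and $C_0>1/a(\xi_0)$, then $f^*>0$ on $[k\xi_0,k]$ for all large
$k$.
\end{lemma}

\begin{proof}
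Let $s=\sigma+\ii kt$ with $|\sigma|\le1/2$ and $|s|\ge1/2$. Then
$|\Gamma(s)|\ll\e^{-\pi k|t|/2}$, and $|m(s)|\ll\e^{k\Re H(\ii t)}$ because $H'$
is bounded. By \eqref{eq:M} and $q(t)\le\pi|t|/2$,
\[
 |\Gamma(s)m(s)|\ll\e^{kH(0)}\,|1+\ii t/\varepsilon^2|^{-\varepsilon k}.
\]
The line $\sigma=1/2$ gives $|f(x)|\lesssim\e^{kH(0)}x^{-1/2}$. Moving to
$\sigma=-1/2$ gives $|f(x)-m(0)|\lesssim\e^{kH(0)}x^{1/2}$. This proves the
continuity and \eqref{eq:f}.

For the first bound in \eqref{eq:fstar}, use \eqref{eq:Stirling} and
\eqref{eq:saddle} on $\sigma=k/2$. For the second, move to $\sigma=k+1$; no
pole is crossed when $k$ is large. Replacing $s=k(1+\ii t)$ by $s+1$ multiplies
the integrand by $O((1+|t|)/\xi)$, apart from the bounded factor $R$. Now apply
\eqref{eq:saddle} with $a=1$, and note that $E^*(1)=H(0)-1$.

Finally, let $\xi_0\le\xi\le1$ and integrate over $\sigma=ka$ with $a=a(\xi)$.
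Then $a$ stays in a compact subset of $(0,1)$. By \eqref{eq:Stirling} and
Lemma~\ref{lem:saddle}, Laplace's method applies uniformly and gives
\[
 f^*(k\xi)=\frac{\e^{k(E^*(a)-a\log\xi)}}{\sqrt{a\,(E^*)''(a)}}
 \Bigl(C_0-\frac1a+o(1)\Bigr).
\]
This is positive because $a\ge a(\xi_0)$.
\end{proof}

\begin{lemma}[Summation formula]
\label{lem:summation}
For large $k$, every pair with $\nu$ finite satisfies
$\int f\,d\nu=\int f^*\,d\nu^*$.
\end{lemma}

\begin{proof}
Put $j(x)=x^{(1-k)/2}J_{k-1}(2\sqrt x)$, where $J_{k-1}$ is the Bessel function.
Then $|j(x)|\le1/\Gamma(k)$ for $x\ge0$, and
\[
 \int_0^\infty j(xx_0)\,x^{k-1}\e^{-xy}\,dx=y^{-k}\e^{-x_0/y}
 \qquad(x_0\ge0,\ y>0).
\]
By uniqueness of Laplace transforms, $\nu^*$ has density
$x^{k-1}\int j(xx_0)\,d\nu(x_0)$. By \eqref{eq:fstar}, $f^*(x)x^{k-1}$ is
integrable. So it suffices to show that the bounded continuous function
$\widetilde f(x_0)=\int_0^\infty f^*(x)j(xx_0)x^{k-1}dx$ equals $f$. For $y>0$,
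\begin{align*}
 \int_0^\infty\widetilde f(x)x^{k-1}\e^{-xy}\,dx
 &=y^{-k}\int_0^\infty f^*(x)x^{k-1}\e^{-x/y}\,dx\\
 &=\frac1{2\pi\ii}\int_{(k/2)}\Gamma(s)\Gamma(k-s)m(k-s)y^{-s}\,ds .
\end{align*}
After $s\mapsto k-s$, this is $\int_0^\infty f(x)x^{k-1}\e^{-xy}dx$. Hence
$\widetilde f=f$.
\end{proof}

For $0<r_0<1/2$, let $\mathcal C$ be the upward line $\Re z=1$, with the part
$|t|<r_0$ replaced by the right half of the circle $|z-1|=r_0$. Put
\[
 \mathcal J:=\frac1{2\pi\ii}\int_{\mathcal C}\Phi(kz)\,\e^{kH(z)}R(z)\,dz .
\]

\begin{proposition}[The basic inequality]
\label{prop:basic}
Given $N,\beta,\varepsilon$, and $r$, one can choose $C_0$ so that every
$r$-reduced pair satisfies
\[
 \Phi(k)\e^{kH(1)}\lesssim\e^{kH(0)}+|\mathcal J| .
\]
\end{proposition}

\begin{proof}
Choose $\xi_0\in(0,1)$ with
$\e^{E^*(1/2)}(2\e/r)\xi_0^{1/2}\le\e^{H(0)}$, and then $C_0>1/a(\xi_0)$.
Integration by parts in \eqref{eq:dual-mass} gives
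\begin{align*}
 \int_{[0,k\xi_0]}(x/k)^{-k/2}\,d\nu^*(x)&\le2(2\e/r)^k\xi_0^{k/2},\\
 \int_{[k,\infty)}(x/k)^{-k-1}\,d\nu^*(x)&\le3(k+1)\e^k .
\end{align*}
By \eqref{eq:fstar}, the integral of $|f^*|$ against $\nu^*$ over these two
ranges is $\lesssim\e^{kH(0)}$. Between them $f^*$ is positive. Also,
$\int|f|\,d\nu_0\lesssim\e^{kH(0)}$ by \eqref{eq:f}.
Lemma~\ref{lem:summation} therefore gives
\[
 -\int f\,d\nu_1\lesssim\e^{kH(0)}.
\]
On the other hand, moving the contour to $k\mathcal C$ across the pole at $s=k$
gives
\[
 \int f\,d\nu_1=\frac1{2\pi\ii}\int_{(k/2)}\Phi(s)m(s)\,ds
 =-k\Phi(k)\e^{kH(1)}+k\mathcal J .
 \qedhere
\]
\end{proof}

\section{The gap bound and its rigidity}
\label{sec:rigidity}

We now show that $\mathcal J$ is exponentially smaller than the residue. The
gap handles the part of $\mathcal C$ where $b\le0$, and the cancellation
hypothesis handles the rest.

Put
\[
 \xi_1:=\frac2\pi\,\e^{N'(1)+\beta},
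\]
so that $E'(1)=H'(1)<\log\xi_1$. Suppose that there are pairs with $A=1$ and gap
$X\ge k\xi_1$ for arbitrarily large $k$, and pass to the $r$-reduced pairs. By
\eqref{eq:epsilon}, we may take $r$ so small that $1-2r>\e^{H(0)-H(1)}$. It is
then enough to prove
\begin{equation}
 |\mathcal J|\lesssim\e^{-\kappa k}\,\Phi(k)\e^{kH(1)}
 \qquad\text{for some }\kappa>0 .
 \label{eq:goal}
\end{equation}
Indeed, Proposition~\ref{prop:basic} then gives
$\Phi(k)\lesssim\e^{k(H(0)-H(1))}$, which contradicts \eqref{eq:Phi-lower}.

\subsection{The estimate from the gap}

Let either $N=0$ and $I=\emptyset$, or let $N$ and $I$ be as in
Lemma~\ref{lem:perturbation}. Choose $r_0$ so that $[0,r_0]\cap I=\emptyset$ and
$\Re E'<\log\xi_1$ on the disc $|z-1|\le r_0$.

\begin{lemma}[The contour outside $I$]
\label{lem:outside}
The part of $\mathcal J$ with $|\Im z|\notin I$ satisfies \eqref{eq:goal}.
\end{lemma}

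\begin{proof}
For $a\ge1$, the gap gives
$|\int x^{-kz}d\nu_1|\le(k\xi_1)^{-k(a-1)}\Phi(k)/\Gamma(k)$. By
\eqref{eq:Stirling},
\[
 |\Phi(kz)\e^{kH(z)}|\ll\Phi(k)\e^{kH(1)}\e^{kD(z)},\qquad
 D(z):=\Re E(z)-E(1)-(a-1)\log\xi_1 .
\]
Equation \eqref{eq:M} gives
\begin{equation}
 D(1+\ii t)=\Re H(1+\ii t)-q(t)-H(1)
 =b(t)-\varepsilon\log\Bigl|1+\frac{\ii t}{1+\varepsilon^2}\Bigr| .
 \label{eq:D}
\end{equation}
This is negative whenever $t\ne0$ and $|t|$ is not in the interior of $I$. In the
disc $|z-1|\le r_0$, the function $D$ is strictly decreasing in $a$, so $D<0$
on the semicircle as well. Since $D(1+\ii t)=-\varepsilon\log|t|+O(1)$ for large
$|t|$, it follows that $D\le-\kappa<0$ on the part of $\mathcal C$ in question.
Finally, $\e^{2D/\varepsilon}$ is integrable and $R$ is bounded on $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(i)}]
Take $N=0$ and $\beta=\log(1+\pi\gamma/2)$, so that $\xi_1=2/\pi+\gamma$.
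Lemma~\ref{lem:outside} proves \eqref{eq:goal}.
\end{proof}

\subsection{The estimate from cancellation}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(ii)}]
We may assume that $G$ is open.

\emph{Choice of parameters.}
Recall that $w_{t_0}=W(1+\ii t_0)$ has argument $\arctan t_0$. Choose radii
$0<\rho_-<|w_{t_0}|<\rho_+$ and an interval $I=[t_-,t_+]\subset(0,\infty)$ around
$t_0$ such that
\[
 \mathcal Q:=\{\rho\e^{\ii\phi}:\rho_-\le\rho\le\rho_+,\ \phi\in\arctan I\}\subset G .
\]
When $\tan\phi=t$, one has $-t\phi-\log\cos\phi=-q(t)$. After shrinking $I$, we
may therefore assume that
\begin{equation}
 -t\phi-\log\cos\phi\le-q(t)+\eta/4\qquad(t\in I,\ \phi\in\arctan I).
 \label{eq:angle}
\end{equation}
Since $\Re M'=-\log|W|$, after shrinking $I$ again there are $\ell\in(0,1/2)$
and $\lambda>0$ such that
\[
 \Re M'+\log\rho_-\le-2\lambda,\qquad\Re M'+\log\rho_+\ge2\lambda
\]
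on the rectangle $\mathcal Z:=\{|a-1|\le\ell,\ t\in I\}$.

Take $N$ from Lemma~\ref{lem:perturbation} and put $\beta=-N'(1)/2$. Scaling $N$
down, and then taking $\varepsilon$ small, we arrange \eqref{eq:epsilon} and
\begin{equation}
 b\le\min(\eta/4,\ \lambda\ell/2)\quad\text{on }I,\qquad
 |H'-M'|\le\lambda\quad\text{on }\mathcal Z .
 \label{eq:small}
\end{equation}
Define $\gamma>0$ by $2/\pi-\gamma=\xi_1=(2/\pi)\e^{N'(1)/2}$. Lastly, require
$r$ to be so small that $\mathcal Q+r\subset G$ and $1-2r>\e^{-\eta/4}$. Then
$\Phi(k)\ge\e^{-\eta k/4}$ for large $k$, and the reduced pair satisfies
$|F(w)|\le\e^{-\eta k}(\Re w)^{-k}$ on $\mathcal Q$. With \eqref{eq:angle} this
gives
\begin{equation}
 |F(w)w^{kz}|\le\e^{-\eta k/2}\,\Phi(k)\,\e^{-kq(t)}|w|^{k(a-1)}
 \qquad(w\in\mathcal Q,\ z\in\mathcal Z).
 \label{eq:inQ}
\end{equation}

\emph{Splitting the Mellin integral.}
By Lemma~\ref{lem:outside} and complex conjugation, it remains to prove
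\eqref{eq:goal} for the part of $\mathcal J$ over $1+\ii I$. Put
$w_\pm=\rho_\pm\e^{\ii\arctan t_0}$. The function $F$ is bounded on $\Hr$ and
decays exponentially in every closed subsector. We may thus rotate the integral
defining $\Phi$ and write $\Phi=\Phi_-+\Phi_0+\Phi_+$, where the three terms
are the integrals of $F(w)w^{s-1}$ from $0$ to $w_-$, from $w_-$ to $w_+$, and
from $w_+$ to $\infty$. Each is holomorphic for $\Re s>0$. We claim that, for
$z\in\mathcal Z$,
\begin{equation}
\begin{aligned}
 |\Phi_0(kz)|&\ll\Phi(k)\e^{-kq(t)}\e^{-\eta k/2}&&(a=1),\\
 |\Phi_-(kz)|&\ll\Phi(k)\e^{-kq(t)}\rho_-^{k(a-1)}&&(a\ge1),\\
 |\Phi_+(kz)|&\ll\Phi(k)\e^{-kq(t)}\rho_+^{k(a-1)}&&(a\le1).
\end{aligned}
 \label{eq:three}
\end{equation}
The first bound follows from \eqref{eq:inQ}. For the second, integrate along the
ray of angle $\phi=\arctan t$ up to radius $\rho_-$, and then along a circular
arc to $w_-$. The arc lies in $\mathcal Q$, where \eqref{eq:inQ} applies. Since
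$|F(w)|\le F(\Re w)$, the ray contributes at most
\[
 \rho_-^{k(a-1)}\e^{-kt\phi}\int_0^\infty F(\rho\cos\phi)\rho^{k-1}\,d\rho
 =\rho_-^{k(a-1)}\e^{-kq(t)}\Phi(k).
\]
The third bound is obtained in the same way from the part $\rho\ge\rho_+$ of
that ray.

\emph{Moving the three pieces.}
By \eqref{eq:D}, \eqref{eq:small}, and \eqref{eq:three}, the contribution of
$\Phi_0$ is $\ll\e^{-\eta k/4}\Phi(k)\e^{kH(1)}$. For $\Phi_-$, replace the
segment $1+\ii I$ by the other three sides of the right half of $\mathcal Z$.
For $\Phi_+$, use the left half. The pole of $R$ lies outside $\mathcal Z$. On
$\mathcal Z$ one has $\Re H'+\log\rho_-\le-\lambda$ and
$\Re H'+\log\rho_+\ge\lambda$. Hence, on the respective halves,
\[
 |\Phi_\pm(kz)\e^{kH(z)}|\ll\Phi(k)\e^{kH(1)}
 \exp\bigl(k\,[D(1+\ii t)-\lambda|a-1|]\bigr).
\]
On the horizontal sides the bracket is at most $D(1+\ii t_\pm)<0$. On the
vertical sides it is at most $b(t)-\lambda\ell\le-\lambda\ell/2$. This proves
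\eqref{eq:goal}.
\end{proof}

\section{Integer spin and the chiral sector}
\label{sec:spin}

We return to spectra. Three elementary consequences of modular invariance
allow Theorem~\ref{thm:rigidity} to be applied first on the diagonal and then in
one chiral variable.

\subsection{Inequalities at three cusps}

\begin{lemma}[Cusp inequalities]
\label{lem:cusps}
Let $U>0$ and $v,w\in\Hr$. Every spectrum has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The function $V\mapsto V^{k_2}\Theta(U,V)$ is nondecreasing on $(0,\infty)$.
\item $\displaystyle
 |\Theta(w,w)|\le|w-\ii|^{-k_1}|w+\ii|^{-k_2}\,
 \Theta\Bigl(\frac{\Re w}{|w-\ii|^2},\frac{\Re w}{|w+\ii|^2}\Bigr).$
\item With $y=|1+2\ii v|^2/\Re v$,
\[
 |\Theta(U,v)|\le(4+U^{-2})^{k_1/2}\,|1+2\ii v|^{-k_2}\,y^{k_2}\Theta(U,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity gives $|\Theta(u,v)|\le\Theta(\Re u,\Re v)$, and shows that $\Theta$
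is nonincreasing in each real variable. By \eqref{eq:S}, the function in (i)
equals $U^{-k_1}\Theta(1/U,1/V)$. For (ii), write
$\Theta(w,w)=\Theta(w-\ii,w+\ii)$ and apply \eqref{eq:S}.

For (iii), apply \eqref{eq:S}, then \eqref{eq:T} twice, and then \eqref{eq:S}
again. This gives
\[
 |\Theta(U,v)|=|1-2\ii U|^{-k_1}|1+2\ii v|^{-k_2}
 \Bigl|\Theta\Bigl(\frac U{1-2\ii U},\frac v{1+2\ii v}\Bigr)\Bigr| .
\]
The last two arguments have real parts $1/U'$ and $1/y$, where $U'=4U+1/U$.
Moreover,
\[
 \Theta(1/U',1/y)=(U')^{k_1}y^{k_2}\Theta(U',y)\le(U')^{k_1}y^{k_2}\Theta(U,y),
\]
and $U'/|1-2\ii U|=(4+U^{-2})^{1/2}$.
\end{proof}

We will use one specific point of the curve. Since
$0<1-\tanh(5\pi/2)<10^{-6}$, one has
\begin{equation}
 4|w_5-\ii|^2<\Re w_5<|w_5-\ii|<1 .
 \label{eq:w5}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

If the theorem fails, there is a sequence of spectra with $K\to\infty$ and gaps
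$\Delta=(1/\pi^2-o(1))K$. All asymptotic statements below refer to this
sequence. After exchanging $h$ and $\bar h$ if necessary and passing to a
subsequence, we may assume that $k_2/K\to\alpha\in[0,1/2]$.

\subsubsection*{The diagonal pair.}
Let $\nu=\nu^*$ be the image of $\mu$ under $x=2\pi(h+\bar h)$, and let $\nu_0$
be the unit mass at $0$. This is a pair of weight $K$ with
$g(w)=\Theta(w,w)$ and gap $2\pi\Delta=(2/\pi-o(1))K$. Since
$y^KF(y)=g(1/y)-y^K\to1$ as $y\to0$, it has $A\ge1$.
Theorem~\ref{thm:rigidity}(i) now gives $A\to1$. In particular,
\begin{equation}
 \Theta(1,1)\le1+A^K=\e^{o(K)}.
 \label{eq:Theta11}
\end{equation}

Fix $t\ge5$. By Theorem~\ref{thm:rigidity}(ii), the estimate
\eqref{eq:cancellation} eventually fails for every $\eta>0$ and every
neighborhood of $w_t$. Hence there are points $w\to w_t$ with
$|F(w)|\ge\e^{-o(K)}(\Re w)^{-K}$. As $\Re w_t<1$, the same lower bound holds for
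$\Theta(w,w)=1+F(w)$. Put
\[
 U=\frac{\Re w}{|w-\ii|^2},\qquad V=\frac{\Re w}{|w+\ii|^2}.
\]
Lemma~\ref{lem:cusps}(ii) gives
\begin{equation}
 V^{k_2}\Theta(U,V)\ge\e^{-o(K)}
 \Bigl(\frac{|w-\ii|}{\Re w}\Bigr)^{k_1}|w+\ii|^{-k_2}.
 \label{eq:lower}
\end{equation}

Suppose that $\alpha=0$, and take $t=5$. By \eqref{eq:w5}, the right side of
\eqref{eq:lower} grows exponentially, and eventually $V<1<U$. By
Lemma~\ref{lem:cusps}(i), the left side is at most $\Theta(U,1)\le\Theta(1,1)$.
This contradicts \eqref{eq:Theta11}. Thus $\alpha>0$.

Put $k=k_2$, so that $k\to\infty$ and $o(K)=o(k)$. As $t\to\infty$,
\[
 \frac{\Re w_t}{|w_t-\ii|^2}\to\infty,\qquad
 \frac{\Re w_t}{|w_t+\ii|^2}\to0,\qquad|w_t+\ii|\to2 .
\]
Letting $t$ tend to infinity sufficiently slowly along the sequence, and using
$|w-\ii|\ge\Re w$ in \eqref{eq:lower}, we obtain
\begin{equation}
 U\to\infty,\qquad V\to0,\qquad V^k\Theta(U,V)\ge2^{-k}\e^{-o(k)} .
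 \label{eq:currents}
\end{equation}

\subsubsection*{The chiral pair.}
From now on, $\nu$ denotes the image of $\e^{-2\pi Uh}d\mu$ under
$x=2\pi\bar h$, and $g,F,A$ refer to this measure. By \eqref{eq:S},
\[
 g(w)=\Theta(U,w),\qquad w^{-k}g(1/w)=U^{-k_1}\Theta(1/U,w),
\]
so $\nu$ belongs to a pair of weight $k$. Put
\[
 X:=2\pi\bigl(\Delta-K/\sqrt U\bigr)=(2/\pi-o(1))K,
\]
and let $\nu_0$ be the restriction of $\nu$ to $[0,X)$. A point of
$\Sigma_\Delta$ with $2\pi\bar h<X$ has $h>K/\sqrt U$. By \eqref{eq:Theta11},
the mass of $\nu_0$ is therefore at most
\[
 1+\e^{-2\pi(U-1)K/\sqrt U}\,\e^{2\pi\Delta}\,\Theta(1,1)=1+o(1).
\]
By \eqref{eq:currents},
\[
 V^kF(V)\ge V^kg(V)-2V^k\ge2^{-k}\e^{-o(k)} .
\]
Thus we eventually have a pair with gap $X$ and $A\ge1/2-o(1)$. On the other
hand, Theorem~\ref{thm:rigidity}(i) gives $A\le\alpha+o(1)$. It follows that
$\alpha=1/2$, and that
\begin{equation}
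 k_1=(1+o(1))k,\qquad A\to\tfrac12,\qquad AX=(2/\pi+o(1))k .
 \label{eq:extremal}
\end{equation}

\subsubsection*{Cancellation at the second cusp.}
By \eqref{eq:w5}, there are a closed disc $G\subset\Hr$ centered at $w_5$ and
$\eta>0$ such that
\[
 4|w-\ii|^2<\Re w,\qquad\e^{2\eta}\Re w\le|w-\ii|\le1\qquad(w\in G).
\]
Apply Lemma~\ref{lem:cusps}(iii) with $v=Aw$. Uniformly on $G$,
\[
 |1+2\ii v|\to|w-\ii|,\qquad y\to\frac{2|w-\ii|^2}{\Re w}<\frac12 .
\]
Hence eventually $y<A$, and $y^kg(y)\le2y^k+A^k\le3A^k$. By
\eqref{eq:currents} and \eqref{eq:extremal},
$(4+U^{-2})^{k_1/2}A^k=\e^{o(k)}$. Therefore, for large $k$,
\[
 |F(Aw)|\le2+|g(Aw)|\le\e^{o(k)}|w-\ii|^{-k}\le\e^{-\eta k}(\Re w)^{-k}
 \qquad(w\in G).
\]
Theorem~\ref{thm:rigidity}(ii) now gives $AX<(2/\pi-\gamma)k$ for a fixed
$\gamma>0$. This contradicts \eqref{eq:extremal} and completes the proof.
\qed

\section*{Conclusion}

For free bosons, the spinning and spinless modular bootstrap bounds differ at
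leading order in the central charge. A spectrum near the spinless threshold
would contain a chiral sector at the same threshold, and full modular invariance
rules such a sector out.

Our argument gives no numerical value of $\delta$, and we expect the value
implicit in it to be very small. Narain lattices with gap
$(1/(2\pi\e)+o(1))c$ exist \cite{ACHT}, so every limit point of
$\Delta^{\mathrm{spin}}(c)/c$ lies in $[1/(2\pi\e),\,1/\pi^2-\delta]$. It
remains to determine the limit, if it exists.

\appendix

\section{From spectra to functionals}
\label{app:duality}

Throughout, $c=\bar c>0$ and $\Delta>0$ are fixed. Theorem~\ref{thm:functional}
follows from Theorem~\ref{thm:main} and the next statement.

\begin{proposition}[Absence of a duality gap]
If there is no spectrum with gap $\Delta$, then some functional excludes
$\Delta$.
\end{proposition}

\begin{proof}
Let $\Omega=\Sigma_\Delta\cup\{(0,0)\}$, a closed set. For $d\ge1$, map $\Omega$
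to a Euclidean space by the functions $\mathcal L_{m,n}$ with $m+n\le d$ odd.
If, for some $d$, the origin is outside the closed convex hull of the image,
separation gives a combination of these functions which is positive on
$\Omega$. Symmetrizing in $h$ and $\bar h$ gives the required functional.

Otherwise, there are finitely supported probability measures $\pi_d$ on $\Omega$
with $|\int\mathcal L_{m,n}\,d\pi_d|\le1/d$ for all odd $m+n\le d$. We construct
a spectrum from them. Put $x=4\pi(h+\bar h)$. The addition formula
$L_n^{(c-1)}(x)=\sum_{j=0}^n\mathcal L_{j,n-j}$ shows that
$|\int L_n^{(c-1)}(x)\,d\pi_d|\le2$ for odd $n\le d$. The zeros of $L_n^{(c-1)}$
lie in $(0,Bn)$ for a constant $B=B(c)$ \cite[Section~6.31]{Szego}. For odd $n$,
the polynomial $-n!\,L_n^{(c-1)}$ is monic, and hence
\[
 -n!\,L_n^{(c-1)}(x)\ge(x/2)^n-2(2Bn)^n\qquad(x\ge0).
\]
It follows that $\int x^n\,d\pi_d\le(B'n)^n$ for odd $n\le d$, with $B'$
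independent of $n$ and $d$. A subsequence therefore converges, together with
all moments, to a probability measure $\pi_\infty$ on $\Omega$. This measure
annihilates every $\mathcal L_{m,n}$ with $m+n$ odd, and
$\int\e^{\lambda x}d\pi_\infty<\infty$ for some $\lambda>0$.

Put $d\mu=\e^{2\pi(h+\bar h)}d\pi_\infty$. Its Laplace transform $\Theta$
converges near $(1,1)$. The Laguerre generating function gives, for small $p$
and $\bar p$,
\[
 \bigl((1-p)(1-\bar p)\bigr)^{-c/2}\,
 \Theta\Bigl(\frac{1+p}{1-p},\frac{1+\bar p}{1-\bar p}\Bigr)
 =\sum_{m,n\ge0}p^m\bar p^{\,n}\int\mathcal L_{m,n}\,d\pi_\infty ,
\]
where $p$ and $\bar p$ are independent variables. The right side is invariant
under $(p,\bar p)\mapsto(-p,-\bar p)$, which is \eqref{eq:S} near $(1,1)$.

Let $y_0<1$ be the abscissa of convergence of $\Theta(y,y)$. If $y_0>0$, then
$y^{-c}\Theta(1/y,1/y)$ continues $\Theta(y,y)$ analytically across $y_0$. This
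is impossible by Landau's theorem that the Laplace transform of a positive
measure is singular at its abscissa of convergence
\cite[Chapter~II, Section~5]{Widder}. Thus $\Theta$ converges on $\Hr^2$, and
\eqref{eq:S} holds there.

Finally, if $\mu$ had no mass at $(0,0)$, then
$\Theta(y,y)=y^{-c}\Theta(1/y,1/y)$ would tend to $0$ as $y\to0$. But
$\Theta(y,y)\ge\Theta(1,1)=1$ for $y\le1$. Dividing $\mu$ by its mass at $(0,0)$
gives a spectrum with gap $\Delta$, contrary to the hypothesis.
\end{proof}

\end{document}
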